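\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tsf}{\mathsf t}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\grt}{\mathrm{gr}_{\mathsf t}}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\st}{\mathfrak t}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\as}{\boldsymbol\alpha}
\newcommand{\bs}{\boldsymbol\beta}
\newcommand{\gs}{\boldsymbol\gamma}
\newcommand{\HD}{\mathcal H}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
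\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Tors}{\mathrm{Tors}}

\begin{document}

\title[Concordance invariance of upsilon for graphs]{A short proof of the homology concordance invariance of upsilon for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi extended the upsilon invariant to balanced bipartite graphs in rational homology spheres and proved that it is invariant under $\SpinC$ homology concordance. We give a simpler proof of this theorem. We read upsilon off a finite-dimensional complex that does not depend on the weights of the edges. Invariance then follows from the ordinary Heegaard Floer cobordism map by taking a convex combination of inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heegaard Floer homology \cite{OS04} has supplied many obstructions to homology cobordism and to concordance. The model for most of them is the correction term $d(Y,\s)$ \cite{OS03}. Its invariance comes from two properties of the map induced by a homology cobordism: the map preserves gradings, and it is an isomorphism on $\HF^\infty$.

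Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS17} defined the invariant $\Upsilon$ for knots and links using a ring of long power series. Livingston \cite{Liv17} described the knot invariant by a real filtration instead, and Zemke \cite{Zem19} studied it through link cobordism maps. In $S^3$, grid diagrams give proofs of concordance invariance for links \cite{Cav24} and for a combinatorial version of the knot invariant \cite{Kub23}. Alishahi \cite{Ali22} used tangle Floer homology \cite{AE15,AE20} to define an invariant of embedded graphs which includes both $d$ and $\Upsilon$. Ballinger and Dunkerley \cite{BD26} recently applied it to prove twisting and foam inequalities. Our purpose is to give a simpler proof of Alishahi's invariance theorem.

\begin{convention}
A graph $G$ has $n$ negative vertices, $n$ positive vertices, and ordered edges $e_1,\dots,e_\kappa$, each running from a negative to a positive vertex. It may be disconnected. An embedded graph $G\subset Y$ is \emph{null-homologous} if $H_1(G;\Z)\to H_1(Y;\Z)$ is zero. Three- and four-manifolds are smooth, connected and oriented, and $\F=\Z/2\Z$.
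\end{convention}

Let $\mathsf L_G$ be the set of weights $\tsf=(t_1,\dots,t_\kappa)\in\R_{\ge0}^\kappa$ that sum to $2$ around each vertex. Suppose $G$ is null-homologous in a rational homology sphere $Y$, and let $\s\in\SpinC(Y)$ and $\tsf\in\mathsf L_G$. Then $\Upsilon_{G,\s}(\tsf)$ is a non-decreasing sequence of $2^{n-1}$ real numbers. Its definition is recalled in Section~\ref{sec:background}.

\begin{thm}[{\cite[Theorem 1.1]{Ali22}}]\label{thm:main}
Let $G\subset Y$ and $G'\subset Y'$ be null-homologous graphs in rational homology spheres, with $\s\in\SpinC(Y)$ and $\s'\in\SpinC(Y')$. If there is a $\SpinC$ homology concordance from $(G,\s)$ to $(G',\s')$, then
\[\Upsilon_{G,\s}(\tsf)=\Upsilon_{G',\s'}(\tsf)\qquad\text{for all }\tsf\in\mathsf L_G=\mathsf L_{G'}.\]
\end{thm}

The idea is to count holomorphic curves without recording the base points. This gives a finite-dimensional complex $C$ over $\F$, and a concordance gives a quasi-isomorphism $f\colon C\to C'$. Each perfect matching $\m$ of $G$ assigns Maslov gradings $\gr_\m$ to the generators. For every $\m$, the map $f$ is an ordinary cobordism map evaluated at $U=1$, so it does not decrease $\gr_\m$. Hence it does not decrease $\grt$, which is a convex combination of the $\gr_\m$. This yields $\Upsilon_{G,\s}\le\Upsilon_{G',\s'}$ entry by entry, and reversing the concordance gives equality.

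The proof in \cite{Ali22} starts from the cobordism map of tangle Floer homology. To show that this map is injective modulo torsion, it passes to a field of fractions and builds a rescaling isomorphism between the complexes at $\tsf$ and at a perfect matching (Lemmas 3.5 and 4.1 there). It then chooses compatible relative $\SpinC$ structures and checks, by computing with Whitney triangles, that the rescalings commute with the cobordism maps. These steps disappear here, because neither $C$ nor $f$ depends on $\tsf$. The tangle cobordism maps of \cite{AE20} are not needed either.

We keep two ideas from \cite{Ali22}: controlling gradings one matching at a time, and reversing the cobordism. Like that proof, ours relies on the two classical properties of homology cobordism maps recalled above. Our description of upsilon adapts Livingston's \cite{Liv17}. For knots, the comparison with ordinary cobordism maps by setting a variable equal to $1$ appears in \cite[Section 9]{Zem19}.

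Section~\ref{sec:background} recalls the definitions and states the results that we quote. In Section~\ref{sec:map} we construct $f$. In Section~\ref{sec:upsilon} we express upsilon in terms of $C$ and prove Theorem~\ref{thm:main}.

\section{Background: Upsilon and cobordism maps}\label{sec:background}

For a set $\w$ of base points, $n_\w(\phi)$ denotes the total multiplicity of a domain $\phi$ at $\w$. The complex $\CF^-(Y,\w,\s)$ is taken over $\F[U]$, with a single variable and with disks weighted by $U^{n_\w(\phi)}$. For torsion $\s$ it has an absolute Maslov grading, in which $U$ has degree $-2$. Any normalization depending only on $|\w|$ may be used.

\subsection{Diagrams for graphs}\label{ssec:diagrams}
Let $G$ be a null-homologous graph in a closed three-manifold $Y$, and let $\s\in\SpinC(Y)$ be torsion. We assume that $G$ has a perfect matching, since otherwise $\mathsf L_G$ is empty.

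The exterior of $G$ is a sutured manifold with one meridional suture for each edge. A \emph{diagram} $\HD=(\Sigma,\as,\bs,\z)$ for $G$ is a Heegaard diagram for this sutured manifold, in which the boundary circle belonging to $e_i$ is capped by a disk with a base point $z_i$. For a perfect matching $\m$, put $\z_\m=\{z_i\mid e_i\in\m\}$ and $n_\m=n_{\z_\m}$. Then $\HD_\m=(\Sigma,\as,\bs,\z_\m)$ is an ordinary $n$-pointed diagram for $Y$.

The difference $\m-\m'$ of two perfect matchings is a $1$-cycle in $G$. For an intersection point $\x\in\mathbb T_\alpha\cap\mathbb T_\beta$ and a periodic domain $P$, the usual formulas for a change of base points read
\[\s_{\z_\m}(\x)-\s_{\z_{\m'}}(\x)=\pm\mathrm{PD}[\m-\m'],\qquad n_\m(P)-n_{\m'}(P)=\pm[P]\cdot[\m-\m'].\]
Here periodic domains are allowed to cover base points. Both differences vanish because $G$ is null-homologous. So the following two notions do not depend on $\m$.
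\begin{itemize}
\item A \emph{generator} is an intersection point $\x$ with $\s_{\z_\m}(\x)=\s$.
\item The diagram is \emph{admissible} if no nonzero periodic domain $P\ge0$ has $n_\m(P)=0$.
\end{itemize}
Since $\s$ is torsion, $P$ has Maslov index $2n_\m(P)$. Admissibility is therefore both the $\s$-admissibility of \cite{AE15} and the usual admissibility of $\HD_\m$.

\subsection{Upsilon and homology concordance}
Now let $Y$ be a rational homology sphere and let $\HD$ be admissible. Write $\gr_\m(\x)$ for the Maslov grading of $\x$ in $\CF^-(\HD_\m,\s)$. Let $\tsf_\m$ be the weight which is $2$ on $\m$ and $0$ elsewhere. By the Birkhoff--von Neumann theorem, each $\tsf\in\mathsf L_G$ is a convex combination $\sum a_\m\tsf_\m$. Set
\begin{equation}\label{eq:convex}
\grt(\x)=\sum_\m a_\m\,\gr_\m(\x).
\end{equation}
In \cite[Section 3.2.2]{Ali22} the coefficients $a_\m\ge0$ are fixed by a triangulation of $\mathsf L_G$ that depends only on the abstract graph and the order of its edges.

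Let $\mathcal R$ be the ring of series $\sum_{a\in A}u^a$ over $\F$, with $A\subset\R_{\ge0}$ well-ordered \cite{OSS17}. Each nonzero element of $\mathcal R$ is a unit times some $u^a$. The complex $\tsf\CF(\HD)$ is the free $\mathcal R$-module on the generators, with
\[\partial_\tsf\x=\sum_\y\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#\widehat{\mathcal M}(\phi)\,u^{\sum_i t_in_{z_i}(\phi)}\,\y .\]
The element $u^a\x$ has degree $\grt(\x)-a$, and $\partial_\tsf$ has degree $-1$.

\begin{defn}[\cite{Ali22}]
The sequence $\Upsilon_{G,\s}(\tsf)=(\Upsilon_1\le\Upsilon_2\le\cdots)$ lists the degrees of a homogeneous basis of the free $\mathcal R$-module $H_*(\tsf\CF(\HD))/\Tors$.
\end{defn}

\begin{defn}[\cite{Ali22}]
A \emph{$\SpinC$ homology concordance} from $(G,\s)$ to $(G',\s')$ consists of the following.
\begin{enumerate}
\item A cobordism $Z$ from $Y$ to $Y'$ with $H_*(Z,Y;\Z)=H_*(Z,Y';\Z)=0$.
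\item A class $\st\in\SpinC(Z)$ restricting to $\s$ and $\s'$.
\item A copy of $G\times[0,1]$ in $Z$ joining $G$ to $G'$ and respecting all labels, with a product neighborhood $N\times[0,1]$. Here $N$ is a regular neighborhood of $G$.
\end{enumerate}
\end{defn}

In \cite{Ali22} this is phrased with neighborhoods of the vertices removed, so that the edges trace out disjoint squares in a cobordism whose side boundary is a product. Filling in that boundary gives $Z$. The product structure extends over tubular neighborhoods of the squares, which gives $N\times[0,1]$. The identification of $\SpinC$ structures on the punctured manifolds with those on $Y$ and $Y'$ is a modification along the edges of a matching. The same modification along their squares produces $\st$.

\subsection{Cobordism maps}
We quote four facts about closed three-manifolds. Let $(Z,\st)$ be a $\SpinC$ cobordism from $(Y,\s)$ to $(Y',\s')$. To a ribbon graph $\Gamma\subset Z$ with boundary points $\w\subset Y$ and $\w'\subset Y'$, Zemke assigns an $\F[U]$-linear chain map
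\[F_\Gamma\colon\CF^-(Y,\w,\s)\to\CF^-(Y',\w',\s').\]
Up to $\F[U]$-linear homotopy, these maps are invariant under isotopy of $\Gamma$ and satisfy the $\SpinC$ composition law. For a single path, $F_\Gamma$ is the map of \cite{OS06}. These statements are \cite[Theorems A, B and C]{Zem26}. We only need graphs $\Gamma$ that are disjoint unions of arcs.

\begin{enumerate}
\item[(F1)] \emph{Construction} (\cite[Section 4]{OS06}, \cite[Sections 7--9 and 12]{Zem26}). Suppose that $Z$ consists of $1$-, $2$- and $3$-handles attached in this order away from $\w$, and that $\Gamma=\w\times[0,1]$. Then $F_\Gamma$ is the composite of the following maps, for any admissible choice of diagrams.
\begin{itemize}
\item A $1$-handle adds a tube carrying two curves that meet in points $\theta^\pm$, and acts by $\x\mapsto\x\times\theta^+$. A $3$-handle acts by $\x\times\theta^-\mapsto\x$ and $\x\times\theta^+\mapsto0$.
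\item The $2$-handles act by counting index zero triangles $\psi\in\pi_2(\x,\Theta,\y)$ that represent the restriction of $\st$, with weight $U^{n_\w(\psi)}$. The Heegaard triple is subordinate to a bouquet for the attaching link, and $\Theta$ is the top generator.
\item Between these come the maps for changes of diagram. They count triangles in the same way (handleslides), count index zero strips $\phi$ with weight $U^{n_\w(\phi)}$ (isotopies of curves, changes of almost complex structure), or identify generators (stabilizations, ambient isotopies).
\end{itemize}

\item[(F2)] \emph{Grading} (\cite[Theorem 7.1]{OS06}, \cite[Proposition 4.1]{HMZ18}). If $\s$ and $\s'$ are torsion, the composite in (F1) is homogeneous of degree
\[\tfrac14\big(c_1(\st)^2-2\chi(Z)-3\sigma(Z)\big).\]
This is zero for a homology cobordism between rational homology spheres.

\item[(F3)] \emph{One base point} (\cite[Section 9, proof of Theorem 9.6]{OS03}). If $Y$ and $Y'$ are rational homology spheres, $b_1(Z)=b_2^+(Z)=0$, and $\Gamma$ is a single path from $Y$ to $Y'$, then $F_\Gamma$ induces an isomorphism on $\HF^\infty$.

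\item[(F4)] \emph{Adding a base point} (\cite[Sections 1 and 5]{Zem26}, \cite[Proposition 6.5]{OS08}). Let $w\notin\w$. In $Y\times[0,1]$, take $\w\times[0,1]$ together with a short arc that has one end at $(w,1)$ and the other in the interior. Call its map $S_w^+$, and define $S_w^-$ likewise using $(w,0)$. On a diagram in which $w$ is inserted next to an old base point,
\[\CF^-(Y,\w\cup\{w\},\s)\cong\CF^-(Y,\w,\s)\oplus\CF^-(Y,\w,\s)\]
as complexes, up to grading shifts. (This uses that all base points share one variable.) The map $S_w^+$ includes the first summand, and $S_w^-$ projects onto the second.
\end{enumerate}

\section{One map for all perfect matchings}\label{sec:map}

\begin{defn}
The \emph{unweighted complex} $C(\HD)$ of an admissible diagram is the $\F$-vector space spanned by the generators, with differential
\[\partial\x=\sum_\y\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#\widehat{\mathcal M}(\phi)\,\y .\]
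We regard it as ungraded, with homology $H(C(\HD))=\ker\partial/\operatorname{im}\partial$.
\end{defn}

Thus $C(\HD)=\CF^-(\HD_\m,\s)/(U-1)$ for every perfect matching $\m$. In particular, the sum is finite and $\partial^2=0$.

We first extend (F3) to several base points. This extension is treated as known in \cite{Ali22}, and we include a proof for completeness.

\begin{lem}\label{lem:iso}
Let $(Z,\st)$ be a $\SpinC$ homology cobordism between rational homology spheres $Y$ and $Y'$, and let $\Gamma$ consist of $n\ge1$ disjoint paths from $Y$ to $Y'$. Then $F_\Gamma$ becomes a quasi-isomorphism on setting $U=1$.
\end{lem}

\begin{proof}
We show by induction on $n$ that $F_\Gamma$ is an isomorphism on $\HF^\infty$. The case $n=1$ is (F3). Let $\Gamma=\Gamma_0\sqcup\lambda$, where $\Gamma_0$ joins $\w$ to $\w'$ and the path $\lambda$ joins $w$ to $w'$. By the composition law, $F_\Gamma S_w^+$ is the map of $\Gamma_0$ together with an arc that starts at $w'$ and has a free end. Shrinking this arc towards $w'$ gives $F_\Gamma S^+_w\simeq S^+_{w'}F_{\Gamma_0}$. In the same way, $S^-_{w'}F_\Gamma\simeq F_{\Gamma_0}S_w^-$. So the diagram
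\[\minCDarrowwidth18pt
\begin{CD}
0@>>>\HF^\infty(Y,\w)@>{S_w^+}>>\HF^\infty(Y,\w\cup\{w\})@>{S_w^-}>>\HF^\infty(Y,\w)@>>>0\\
@. @V{F_{\Gamma_0}}VV @V{F_\Gamma}VV @V{F_{\Gamma_0}}VV @.\\
0@>>>\HF^\infty(Y',\w')@>{S_{w'}^+}>>\HF^\infty(Y',\w'\cup\{w'\})@>{S_{w'}^-}>>\HF^\infty(Y',\w')@>>>0
\end{CD}\]
commutes. Its rows are exact by (F4), and the five lemma completes the induction. To set $U=1$, apply the five lemma again to the long exact sequences of
\[0\longrightarrow\CF^\infty\xrightarrow{\ U-1\ }\CF^\infty\longrightarrow\CF^-/(U-1)\longrightarrow0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:map}
Under the hypotheses of Theorem~\ref{thm:main}, let $\HD$ and $\HD'$ be admissible diagrams for $G$ and $G'$. There is a quasi-isomorphism $f\colon C(\HD)\to C(\HD')$ such that, whenever $\y$ appears in $f(\x)$,
\[\gr_\m(\y)\ge\gr_\m(\x)\qquad\text{for every perfect matching }\m.\]
\end{prop}

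\begin{proof}
Let $(Z,\st)$ be the concordance, and let $F_\m$ be the map of the paths $\z_\m\times[0,1]\subset G\times[0,1]$. We will compute all the $F_\m$ from one set of choices and see that they agree at $U=1$.

\emph{The choices.} The exterior of $G\times[0,1]$ is a connected cobordism between the connected exteriors of $G$ and $G'$, and it is a product along its side boundary. Hence $Z=Z_1\cup_{Y_1}Z_2\cup_{Y_2}Z_3$, where $Z_j$ consists of $j$-handles attached away from $N$. The levels $Y_1$ and $Y_2$ are connected sums of $Y$ and $Y'$, respectively, with copies of $S^1\times S^2$, formed away from the graph. So the graph is null-homologous in both. The restrictions of $\st$ are torsion, because $H^2(Z)$ is finite. Thus Section~\ref{ssec:diagrams} applies at each level.

Place the feet of the $1$-handles on the surface of $\HD$, away from the curves and base points. Adding tubes as in (F1) gives an admissible diagram $\HD_1$ for $G\subset Y_1$. Dually, $\HD'$ gives an admissible diagram $\HD_2$ for $G\subset Y_2$.

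In the sutured exterior of $G\subset Y_1$, choose a triple $(\Sigma,\as,\bs,\gs,\z)$ subordinate to a bouquet for the attaching link of $Z_2$ \cite[Section 6]{Juh16}. For each $\m$, keeping only the points $\z_\m$ leaves a subordinate triple for $(Y_1,\z_\m)$. Make it admissible for one matching by the usual finger moves of $\as$, kept away from the finite set $\z$. It is then admissible for all matchings. Indeed, for a triply periodic domain $P$, the difference $n_\m(P)-n_{\m'}(P)$ is, up to sign, the intersection number of $[P]\in H_2(Z)=0$ with $(\m-\m')\times[0,1]$.

Join $\HD_1$ to $(\Sigma,\as,\bs,\z)$, and $(\Sigma,\as,\gs,\z)$ to $\HD_2$, by Heegaard moves that avoid $\z$ and pass through admissible diagrams, as in the invariance proof of \cite{AE15}. Finally, choose almost complex structures that are generic, standard near all of $\z$, and sufficiently stretched along the necks. One choice serves for the finitely many matchings.

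\emph{Independence of $\m$.} By (F1), these data give chain maps
\[F_\m\colon\CF^-(\HD_\m,\s)\to\CF^-(\HD'_\m,\s').\]
Apart from the exponents of $U$, the base points enter the formulas in three ways, and none of these depends on $\m$.
\begin{enumerate}
\item They select the generators. The selection is the same for all $\m$ by Section~\ref{ssec:diagrams}.
\item They distinguish $\theta^+$ from $\theta^-$, and they single out $\Theta$. In each case the two intersection points of a pair of curves are joined by a bigon missing $\z$. This bigon decides which point is higher for every $\m$.
\item They assign $\SpinC$ structures to triangles. For a handleslide the cobordism is a product, so no triangle between generators is excluded. For $Z_2$, a triangle between generators determines a $\SpinC$ structure that agrees with $\st$ on $Y_1$ and $Y_2$. Glue it to $\st|_{Z_1}$ and $\st|_{Z_3}$. The result restricts to $\s$ on $Y$, and so equals $\st$, because $H^2(Z)\to H^2(Y)$ is injective. Again no triangle is excluded.
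\end{enumerate}
Setting $U=1$ in $F_\m$ therefore gives the same map $f\colon C(\HD)\to C(\HD')$ for every $\m$.

By Lemma~\ref{lem:iso}, $f$ is a quasi-isomorphism. If $\y$ appears in $f(\x)$, then for each $\m$ some $U^k\y$ with $k\ge0$ appears in $F_\m(\x)$. By (F2), $\gr_\m(\y)=\gr_\m(\x)+2k\ge\gr_\m(\x)$.
\end{proof}

\section{The unweighted chain complex and Upsilon}\label{sec:upsilon}

Fix $\tsf\in\mathsf L_G$ and write $C=C(\HD)$. For $r\in\R$, let $C_r\subset C$ be the span of the generators with $\grt(\x)\ge r$. Let $V_r\subset H(C)$ be the space of classes represented by cycles in $C_r$.

\begin{lem}\label{lem:count}
Exactly $\dim_\F V_r$ entries of $\Upsilon_{G,\s}(\tsf)$ are greater than or equal to $r$.
\end{lem}

\begin{proof}
The chains of degree $r$ in $\tsf\CF(\HD)$ have the $\F$-basis $\{u^{\grt(\x)-r}\x\mid\grt(\x)\ge r\}$. Erasing the powers of $u$ identifies this space with $C_r$. The differential $\partial_\tsf$ becomes $\partial\colon C_r\to C_{r-1}$, and multiplication by $u^a$ becomes the inclusion $C_r\subset C_{r-a}$.

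A cycle $c$ of degree $r$ represents a torsion class if and only if $u^ac$ is a boundary for some $a\ge0$. Taking homogeneous parts, this says that $c\in\partial C_{r-a+1}$ for some $a\ge0$. Since $C_{r-a+1}=C$ for large $a$, it says that $c\in\partial C$. So the degree $r$ part of $H_*(\tsf\CF(\HD))/\Tors$ is $V_r$.

On the other hand, let $\{b_i\}$ be a homogeneous $\mathcal R$-basis of this module, with $b_i$ of degree $\Upsilon_i$. Then its degree $r$ part has the $\F$-basis $\{u^{\Upsilon_i-r}b_i\mid\Upsilon_i\ge r\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the map of Proposition~\ref{prop:map}, and use primes for the spaces associated with $\HD'$. The coefficients in \eqref{eq:convex} are non-negative and are the same for $G$ and $G'$. Hence $\grt(\y)\ge\grt(\x)$ whenever $\y$ appears in $f(\x)$. It follows that $f(C_r)\subset C'_r$, and so $f_*(V_r)\subset V'_r$. Since $f_*$ is injective, $\dim V_r\le\dim V'_r$.

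Turning $Z$ upside down and reversing its orientation gives a $\SpinC$ homology concordance from $(G',\s')$ to $(G,\s)$, and hence the opposite inequality. By Lemma~\ref{lem:count}, the sequences $\Upsilon_{G,\s}(\tsf)$ and $\Upsilon_{G',\s'}(\tsf)$ have the same number of entries in $[r,\infty)$ for every $r$. Both are non-decreasing, so they are equal.
\end{proof}

\begin{remark}
Different convex decompositions of the same weight $\tsf$ can give different absolute gradings. An example with $G=K_{3,3}$ is given in \cite{BD26}. The proof above applies to any decomposition, provided the same one is used for $G$ and $G'$.
\end{remark}

\end{document}
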